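\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Fo}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\cell}{\mathsf C}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The UCT for non-Hausdorff groupoids]{\bf The Haagerup property and the UCT for non-Hausdorff groupoids}
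\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable nuclear reduced crossed product of a type I $C^*$-algebra by a countable inverse semigroup satisfies the Universal Coefficient Theorem (UCT). This covers twisted amenable \'etale groupoids which are not Hausdorff, and nuclear $C^*$-algebras with a noncommutative Cartan subalgebra of type I. The main step concerns an arbitrary separable Fell bundle with type I unit algebra over a possibly non-Hausdorff \'etale groupoid with a Borel form of the Haagerup property. We show that its full $C^*$-algebra is $E$-equivalent to a commutative one. This extends a theorem of Kwa\'sniewski, Li and Skalski. Examples show that here $E$-theory cannot be replaced by $KK$-theory, nor the full algebra by the reduced one.
\end{abstract}

\maketitle

\section{Introduction}

The Universal Coefficient Theorem of Rosenberg and Schochet \cite{RS} holds for a separable $C^*$-algebra exactly when that algebra is $KK$-equivalent to a commutative one. It is not known whether nuclearity is sufficient. The most general positive results come from geometry. Building on the work of Higson and Kasparov \cite{HK}, Tu \cite{Tu} proved the UCT for $C^*$-algebras of Hausdorff groupoids with the Haagerup property. Barlak and Li \cite{BL} allowed a twist in the amenable \'etale case, and so obtained the UCT for nuclear $C^*$-algebras with a Cartan subalgebra.

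Kwa\'sniewski, Li and Skalski \cite[Theorem B]{KLS} went further. They considered a continuous, saturated and separable Fell bundle $\B$ with type I unit algebra over a second countable Hausdorff \'etale groupoid with the Haagerup property, and showed that $C^*(\B)$ and $C^*_r(\B)$ satisfy the UCT. Later B\"onicke and Proietti \cite{BP} derived the UCT for twisted Hausdorff \'etale groupoids from the strong Baum--Connes conjecture.

All these results need the groupoid to be Hausdorff, whereas the groupoids of foliations, self-similar groups and inverse semigroups often are not. Nuclearity is by now well understood in that setting \cite{BM1,BM2,BGHL}, and Mart\'inez \cite{Mar} has constructed an assembly map. To our knowledge, however, the UCT was not known even for the untwisted algebras of amenable non-Hausdorff \'etale groupoids. Tu's method does not apply to them, because an arrow in the closure of the unit space acts trivially on every continuous field of Hilbert spaces. Passing to the Hausdorff cover \cite{Tim} may lose $K$-theoretic information \cite[Example 7.5]{BGHL}.

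We establish the following results. Groupoids are second countable and \'etale, with locally compact Hausdorff unit space $X$. Fell bundles are upper semicontinuous and need not be saturated. The Borel Haagerup property (Definition \ref{def:H}) follows from amenability, and from the Haagerup property of \cite{Tu,KLS}.

\begin{thmx}\label{A}
Let $\B$ be a separable Fell bundle over a groupoid $G$ with the Borel Haagerup property, and suppose that $C_0(X,\B)$ is of type I. Then $C^*(\B)$ is $E$-equivalent to a commutative $C^*$-algebra. In particular it satisfies the UCT if it is nuclear. If $G$ is Hausdorff and has the Haagerup property in the sense of Tu, then both $C^*(\B)$ and $C^*_r(\B)$ satisfy the UCT.
\end{thmx}

\begin{thmx}\label{B}
Let a countable inverse semigroup $S$ act by Hilbert bimodules on a separable type I $C^*$-algebra $A$. If $A\rtimes_r S$ is nuclear, then it satisfies the UCT.
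\end{thmx}

\begin{corx}\label{C}
The UCT holds for
\begin{enumerate}
\item every nuclear twisted groupoid algebra $C^*_r(G,\Sigma)$, with $G$ Hausdorff or not;
\item $C^*(\B)=C^*_r(\B)$, if $\B$ is a separable Fell bundle over an amenable groupoid and $C_0(X,\B)$ is of type I;
\item every separable nuclear $C^*$-algebra with a type I noncommutative Cartan subalgebra in the sense of Exel \cite{Exe}.
\end{enumerate}
\end{corx}

It is natural to hope that the word `Hausdorff' can simply be deleted from \cite[Theorem B]{KLS}. This is false, and the first assertion of Theorem \ref{A} cannot be strengthened in either of the two obvious ways.

\begin{thmx}\label{D}
There are continuous, saturated and separable Fell bundles $\B$ and $\B'$ with type I unit algebras, over non-Hausdorff groupoids with the Borel Haagerup property, such that neither $C^*(\B)$ nor $C_r^*(\B)$ satisfies the UCT, and $C^*_r(\B')$ is not $E$-equivalent to a commutative $C^*$-algebra.
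\end{thmx}

The proof of the first assertion of Theorem \ref{A} does not use Tu's theorem or equivariant $KK$-theory. We deform the suspended identity map of $C^*(\B)$, through approximately multiplicative maps, into a type I subalgebra. The deformation uses the infinite-dimensional Bott--Dirac operator of \cite{HKT,HK}. That an almost local cycle can replace a proper algebra is in the spirit of \cite{Nis}. The discontinuous data coming from $G$ are made continuous on a compact convex set and then pulled back along approximately equivariant maps. This step combines Higson's use of spaces of probability measures \cite{Hig} with a convexity argument of the kind used by Renault \cite{Ren2}. The passage from approximations to the UCT follows Dadarlat \cite{Da1,Da2} and rests on a theorem of Carri\'on and Schafhauser \cite{CS}.

The paper is arranged as follows. Section \ref{S2} fixes conventions and proves two general criteria. Section \ref{S3} constructs the convex model, and Section \ref{S4} contains the estimates for Bott--Dirac operators. Theorem \ref{A} is proved in Section \ref{S5}, and Theorem \ref{B} and Corollary \ref{C} in Section \ref{S6}. Section \ref{S7} gives the examples for Theorem \ref{D} and states what remains open.

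\section{Groupoid Fell bundles, type I algebras and $E$-theory}\label{S2}

In this section we introduce our version of the Haagerup property. We then give a criterion for being of type I, and one for being $E$-equivalent to a commutative algebra.

\subsection{Fell bundles and the Borel Haagerup property}
We write $r,s:G\to X$ for the range and source maps, and $G^x=r^{-1}(x)$. Compact sets are not assumed to be Hausdorff. Let $\B=(B_g)_{g\in G}$ be a Fell bundle. For an open bisection $u$, the sections in $C_c(u,\B)$ are extended by zero and called \emph{homogeneous}. They span a $*$-algebra under convolution, whose maximal completion is $C^*(\B)$. The norm of a homogeneous section is its supremum norm. We call $\B$ separable if $C^*(\B)$ is.

Fix a countable basis $S_0$ of open bisections, each contained in a compact set. Until Section \ref{S6}, $S$ denotes the inverse semigroup generated by $S_0$ and $X$. Contractive linear maps on the spaces $C_c(u,\B)$, $u\in S$, which respect products, adjoints and inclusions extend to a $*$-homomorphism on $C^*(\B)$; see \cite[Theorem 2.13]{BE} and \cite[Proposition 7.6]{KM}. Giving the $j$-th generator weight $j$, we get a length function on $S$ with finite balls such that $|X|=0$, $|u^*|=|u|$ and $|uv|\le|u|+|v|$.

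For $x\in r(u)$ let $u[x]$ be the element of $u$ with range $x$, and put $u^*x=s(u[x])$. Then $(uw)[x]=u[x]\,w[u^*x]$, each side being defined when the other is.

\begin{defn}\label{def:H}
A function $\varphi:G\to[-1,1]$ is \emph{positive-definite} if the kernel $\varphi(g^{-1}h)$ on $G^x$ is positive semidefinite for each $x\in X$. We say that $G$ has the \emph{Borel Haagerup property} if for every compact $K\subseteq G$ and $\varepsilon>0$ there is a Borel positive-definite $\varphi$ with $\varphi|_X=1$, $\varphi|_K\ge1-\varepsilon$ and
\[
\sup_{x\in X}\#\{g\in G^x:\varphi(g)>1/2\}<\infty .
\]
\end{defn}

\begin{rem}\label{rem:H}
Suppose that $G$ is Hausdorff and has a locally proper function $\psi$ of negative type \cite{Tu}. Put $K'=r(K)\cup s(K)$. Let $\varphi$ equal $e^{-t\psi}$ on $r^{-1}(K')\cap s^{-1}(K')$, equal $1$ on $X$, and vanish elsewhere. For small $t>0$ it has the properties above. For amenable groupoids see the proof of Lemma \ref{lem:nuc}.
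\end{rem}

\subsection{A criterion for type I}

\begin{lem}\label{lem:typeI}
Let $A_0$ be a type I subalgebra of a $C^*$-algebra $P$. Suppose that $M_1,\dots,M_N\subseteq P$ are $A_0$-bimodules whose sum is dense, and that $M_k^*M_k+M_kM_k^*\subseteq A_0$. Then $P$ is of type I.
\end{lem}
\begin{proof}
Work in a factor representation of $P$, and let $N_k$ be the weak closure of $M_k$. The algebra $A_0$ acts nondegenerately, and $A_0''$ has a nonzero abelian projection $e$. Put $Z_e=eA_0''e$.

We claim that, for a given $k$, we can shrink $e$ within $Z_e$ so that $eN_ke$ commutes with $Z_e$. If it does not commute already, there are a projection $f\in Z_e$ and a nonzero $x\in fN_k(e-f)$. Let $e'\le e-f$ be the support of $x^*x\in Z_e$. For $y\in eN_ke$ we have $yx^*\in Z_e$, so $yx^*=yx^*f=fyx^*$. Hence $e'ye'=0$, and we replace $e$ by $e'$.

After $N$ such steps $Z_e$ is central in the factor $eP''e$, so $Z_e=\C e$. Then $x^*y$ and $xy^*$ lie in $\C e$ for all $x,y\in eN_ke$, which gives $\dim eN_ke\le1$. Thus $eP''e$ is finite-dimensional and $P''$ is of type I.
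\end{proof}

\subsection{The UCT in $E$-theory}
We say that a separable $C^*$-algebra $B$ satisfies the \emph{$E$-UCT} if it is $E$-equivalent to a commutative one. Equivalently, $E_*(B,D)=0$ for all separable $D$ with $K_*(D)=0$. The UCT implies the $E$-UCT, and the converse holds if $B$ is $KK$-equivalent to a nuclear algebra. Separable type I algebras satisfy the UCT. See \cite[Sections 22, 23, 25]{Bla}.

Let $\N^\dagger=\N\cup\{\infty\}$. By \cite[Theorem A]{CS}, $E(B,D)$ has a topology in which $x_j\to x$ if and only if some $z\in E(B,C(\N^\dagger,D))$ has $z(j)=x_j$ and $z(\infty)=x$. Put $EL(B,D)=E(B,D)/\overline{\{0\}}$. By \cite[Proposition 4.7]{CS}, $EL$-equivalent separable $C^*$-algebras are $E$-equivalent.

\begin{prop}\label{prop:dom}
Let $B$ and $C_j$ be separable $C^*$-algebras, with each $C_j$ satisfying the $E$-UCT, and let $p_j:C_j\to B$ be $*$-homomorphisms. Suppose that the diagonal map $B\to\prod B/\bigoplus B$ lifts along $(p_j)$ to a $*$-homomorphism $\Phi:B\to\prod C_j/\bigoplus C_j$. Then $B$ satisfies the $E$-UCT.
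\end{prop}
\begin{proof}
Let $\mathcal E=\{(b,c)\in B\oplus\prod C_j:\Phi(b)=[c]\}$. The projection $q:\mathcal E\to B$ is onto and has kernel $\bigoplus C_j$. Since $p_j(c_j)\to b$, we also have a $*$-homomorphism $p:\mathcal E\to C(\N^\dagger,B)$.

Choose an $E$-morphism from a separable commutative algebra to $B$ which is an isomorphism on $K$-theory, and let $\kappa:B\to N$ be the map to its cone. Then $K_*(N)=0$. Whenever $K_*(D)=0$, the long exact sequences show that composition with $\kappa q$ is a bijection $E(N,D)\to E(\mathcal E,D)$. Taking $D=C(\N^\dagger,N)$, we find $z\in E(N,C(\N^\dagger,N))$ with $z\kappa q=(\id\otimes\kappa)p$. Evaluation at $\infty$ gives $z(\infty)=\id_N$. The morphism $z(j)\kappa q$ factors through an element of $E(C_j,N)=0$, so $z(j)=0$. Hence $\id_N\in\overline{\{0\}}$. Thus $N$ is $EL$-equivalent, and so $E$-equivalent, to $0$.
\end{proof}

\section{A convex model for positive-definite functions}\label{S3}

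Throughout this section $\varphi$ is a Borel positive-definite function with $\varphi|_X=1$, which exceeds $1/2$ at no more than $d$ points of each $G^x$. We encode $\varphi$, together with the coincidences between bisections, in a compact convex set.

\subsection{The space $Y$}
For $x\in X$ define a pair $\iota(x)=(k,m)$ of functions on $S\times S$ by
\[
k(v,w)=\varphi(v[x]^{-1}w[x]),\qquad m(v,w)=1_{r(v\cap w)}(x),
\]
where $k(v,w)=0$ unless $x\in r(v)\cap r(w)$. Let $Y$ be the closed convex hull of $\iota(X)\cup\{0\}$ in the product topology. It is compact and metrisable, and we write its points as $y=(k_y,m_y)$. Replacing $(v,w)$ by $(u^*v,u^*w)$ in both kernels defines an action $y\mapsto uy$ of $S$ by continuous affine maps. It preserves $Y$, because $u^*\iota(x)$ equals $\iota(u^*x)$ for $x\in r(u)$ and is $0$ otherwise. Put
\[
Y_u=\{y\in Y:m_y(u,u)=1\}.
\]

A closed convex condition holds on $Y$ as soon as it holds on $\iota(X)\cup\{0\}$. Thus $k_y$ is positive semidefinite, $k_y(w,w)=m_y(w,w)$, $Y_u=Y_{uu^*}\subseteq Y_X$, and $Y_{uv}=\{y\in Y_u:u^*y\in Y_v\}$. For $u\subseteq u'$ we have $|k_y(uv,w)-k_y(u'v,w)|\le1-m_y(u,u)$, and likewise for $m_y$. So
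\begin{equation}\label{eq:face}
k_y(uv,w)=k_y(u'v,w),\quad m_y(uv,w)=m_y(u'v,w)\qquad(u\subseteq u',\ y\in Y_u).
\end{equation}
This applies in particular to $uu^*\subseteq X$. Finally, for all $w_1,\dots,w_n\in S$,
\begin{equation}\label{eq:count}
\sum_{i}\big(2k_y(X,w_i)-1\big)\le d+\sum_{i<j}m_y(w_i,w_j).
\end{equation}
Indeed, at $y=\iota(x)$ the left side is at most the number of $i$ with $\varphi(w_i[x])>1/2$. These arrows take at most $d$ values, and every repetition is counted on the right.

\begin{lem}\label{lem:field}
There are norm-continuous maps $\xi_w:Y\to\ell^2_\R$ and strongly continuous maps $U_u:Y_u\to O(\ell^2_\R)$ such that
\[
\langle\xi_v(y),\xi_w(y)\rangle=k_y(v,w),\quad U_u(y)\xi_w(u^*y)=\xi_{uw}(y),\quad U_u(y)U_v(u^*y)=U_{uv}(y)
\]
wherever defined. Moreover $U_X=1$, and $U_u=U_{u'}$ on $Y_u$ if $u\subseteq u'$.
\end{lem}
\begin{proof}
The kernels $k_y$ define a continuous field $(V_y)$ of real Hilbert spaces generated by sections $\xi_w$. For $y\in Y_u$ the rule $\xi_w(u^*y)\mapsto\xi_{uw}(y)$ is an isometry $V_{u^*y}\to V_y$. It is onto because $\xi_w(y)=\xi_{uu^*w}(y)$ by \eqref{eq:face}. The relations hold on the generating vectors. Add a constant field $\ell^2_\R$ with the identity action, and trivialise the sum by Kasparov's stabilisation theorem.
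\end{proof}

\subsection{Approximately equivariant maps}
The map $\iota$ is equivariant but only Borel. The next lemma replaces it by continuous maps which record no false coincidences.

\begin{lem}\label{lem:sigma}
For every finite $W\subseteq S$ there are continuous maps $\sigma_l:X\to Y$, $l\in\N$, with the following properties.
\begin{enumerate}
\item If $w,w'\in W$ and $m_{\sigma_l(x)}(w,w')>0$, then $x\in r(w\cap w')$.
\item For each $u\in S$, uniformly for $x$ in compact subsets of $r(u)$, we have $m_{\sigma_l(x)}(u,u)\to1$ and $\sigma_l(u^*x)-u^*\sigma_l(x)\to0$ in every coordinate.
\end{enumerate}
\end{lem}
\begin{proof}
The continuous maps $\sigma:X\to Y$ satisfying (1) form a convex set. It suffices to make finitely many of the errors in (2) small, each on a compact set. These errors define an affine map from our convex set to a finite direct sum of spaces of continuous functions. By the Hahn--Banach theorem it is enough to make any one given functional small on the errors.

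Such a functional is a finite family of measures, and the errors of $\iota$ vanish. So it suffices to approximate finitely many coordinates of $\iota$ in $L^1(\mu)$, for a given finite measure $\mu$ on $X$, by a map $\sigma$ satisfying (1).

Partition $X$ into finitely many Borel sets on which these coordinates are almost constant and all the functions $1_{r(w\cap w')}$, $w,w'\in W$, are constant. Inside them choose nonempty compact sets $K_j$ which together carry almost all of $\mu$, and pick $x_j\in K_j$. Take $\rho_j\in C_c(X,[0,1])$ with disjoint supports and $\rho_j|_{K_j}=1$, such that $\rho_j$ is supported in each of the open sets $r(w\cap w')$, $w,w'\in W$, containing $x_j$. Then $\sigma=\sum_j\rho_j\,\iota(x_j)$ is as required.
\end{proof}

\subsection{Gap functions}
We use the constants
\[
\delta=\tfrac1{50},\quad n=2d+3,\quad\alpha=\tfrac1{30n},\quad L=\tfrac2\alpha,\quad\theta_i=\tfrac45+3\alpha i\quad(1\le i\le n),
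\]
so that $\theta_i\le9/10$. Fix $\eta\in(0,\delta]$, put $W=\{w\in S:|w|\le1/\eta\}$, and take $(\sigma_l)$ for this $W$. For $\chi\in[0,1]^S$ let $h_w(\chi)=\chi_w-\eta|w|$, which is negative for $w\notin W$. Define
\begin{align*}
\cell_i(x,\chi)&=\{w[x]:w\in S,\ x\in r(w),\ h_w(\chi)>\theta_i\}\subseteq G^x,\\
\nu_i(y,\chi)&=\inf_{w\in S}\ \sup_{w'\in S}\ \max\Big\{0,\ \theta_i-h_w(\chi),\ \min\{h_{w'}(\chi)-\theta_i,\ n^2m_y(w,w')\}\Big\}.
\end{align*}
Informally, $\nu_i$ measures how stable the finite set $\cell_i$ is when the threshold $\theta_i$ moves. Taking $w=X$ shows that $0\le\nu_i\le\theta_i$. Hence $w$ and $w'$ may be restricted to $W$, and $\nu_i$ is continuous. We write $\chi^u=(\chi_{uw})_{w\in S}$.

\begin{lem}\label{lem:nu}
The functions $\nu_i$ have the following properties.
\begin{enumerate}
\item If $y\in Y_u$ and $\chi^{uu^*}=\chi$, then $|\nu_i(u^*y,\chi^u)-\nu_i(y,\chi)|\le\eta|u|$.
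\item If $|\chi_w-k_y(X,w)_+|\le2\delta$ for all $w$, then $\max_i\nu_i(y,\chi)>\alpha$.
\item Let $x\in r(u)$, $\eta(1+|u|)\le\alpha/4$ and $\nu_i(\sigma_l(x),\chi)>\alpha/4$. Suppose that $\chi'\in[0,1]^S$ satisfies
\begin{equation}\label{eq:close}
|\chi'_w-\chi_{uw}|<\eta,\qquad|\chi'_{u^*w}-\chi_w|<\eta\qquad(w\in W).
\end{equation}
Then $\cell_i(x,\chi)=u[x]\,\cell_i(u^*x,\chi')$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For all $w,w'$ we have $h_{u^*w}(\chi^u)\ge h_w(\chi)-\eta|u|$ and $h_{w'}(\chi^u)\le h_{uw'}(\chi)+\eta|u|$. Also $m_{u^*y}(u^*w,w')=m_y(w,uw')$ by \eqref{eq:face}. Testing the infimum for $(u^*y,\chi^u)$ at $u^*w$ gives $\nu_i(u^*y,\chi^u)\le\nu_i(y,\chi)+\eta|u|$. The hypotheses also hold for $(u^*,u^*y,\chi^u)$, and this gives the reverse estimate.

(2) Suppose that $\nu_i\le\alpha$ for all $i$, and let $w_i$ attain the $i$-th infimum. Then $h_{w_i}\ge\theta_i-\alpha>4/5$, so $k_y(X,w_i)>3/4$. By \eqref{eq:count}, $\sum_{i<j}m_y(w_i,w_j)>n/2-d>1$. Hence $n^2m_y(w_i,w_j)>1$ for some $i<j$. The choice of $w_i$ now forces $h_{w_j}\le\theta_i+\alpha<\theta_j-\alpha$, a contradiction.

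(3) Let $\cell^\pm$ be defined like $\cell_i(x,\chi)$, with the thresholds $\theta_i\pm\alpha/4$. If $h_w(\chi)>\theta_i-\alpha/4$, the assumption on $\nu_i$ provides $w'$ with $h_{w'}(\chi)>\theta_i+\alpha/4$ and $m_{\sigma_l(x)}(w,w')>0$. Both $w$ and $w'$ lie in $W$, so $w[x]=w'[x]$ by Lemma \ref{lem:sigma}(1). Thus $\cell^+=\cell^-=\cell_i(x,\chi)$. For $w\in W$, \eqref{eq:close} gives $h_{u^*w}(\chi')\ge h_w(\chi)-\alpha/4$ and $h_{uw}(\chi)\ge h_w(\chi')-\alpha/4$. Therefore $\cell^+\subseteq u[x]\,\cell_i(u^*x,\chi')\subseteq\cell^-$.
\end{proof}

\section{Bott--Dirac operators}\label{S4}

In this section we construct a family of almost equivariant operators, and locate their low-energy states in the semiclassical limit. We keep the notation of Section \ref{S3}. We also fix $\varepsilon>0$ and a finite set $\mathfrak u\subseteq S$ such that $\varphi\ge1-\varepsilon^2$ on each $u\in\mathfrak u$.

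Let $H=\mathrm{Sym}(\ell^2)\otimes\Lambda(\ell^2)\otimes\C^{2^{(n-1)/2}}$ be the tensor product of the bosonic Fock space, the fermionic Fock space and the spinor module of $\R^n$. Write $\K=\K(H)$. For $v\in\ell^2_\R$ let $a(v)$ and $c(v)$ be the bosonic and fermionic annihilation operators. Put $a_j=a(e_j)$, $c_j=c(e_j)$ and $\cl(v)=c(v)+c(v)^*$, so that $\|\cl(v)\|=\|v\|$. An orthogonal operator $U$ acts on both Fock spaces by second quantisation, which we denote by $\Fo(U)$. Let $\gamma_1,\dots,\gamma_n$ be the self-adjoint Clifford generators on the spinors, multiplied by the fermionic parity operator. They anticommute with each other and with the $c_j$, and they commute with the $a_j$ and with $\Fo(U)$. Put $\gamma(t)=\sum t_i\gamma_i$. Let $p_0$ be the projection onto the vacuum tensored with the spinors.

For a real symmetric operator $R$ put
\[
Q_R=\sum_j\big(a(Re_j)c_j^*+a(Re_j)^*c_j\big),
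\]
on the algebraic Fock space over $\dom R$. This is linear in $R$, and $\Fo(U)Q_R\Fo(U)^*=Q_{URU^*}$. The commutation relations show that, as a quadratic form, $Q_R^2$ is the differential second quantisation of $R^2$ on the two Fock spaces.

Let $T\ge1$ be diagonal with eigenvalues $\tau_j\to\infty$. Then $Q_T$ is essentially self-adjoint with compact resolvent, $Q_Tp_0=0$ and $Q_T^2\ge1-p_0$. For bounded $R$,
\begin{equation}\label{eq:rel}
\|Q_R\psi\|\le\|R\|\,\|Q_T\psi\|.
\end{equation}

\begin{lem}\label{lem:T}
We can choose $T$ so that $\sup_y\|T\xi_w(y)\|<\infty$ for each $w$, $\|(T-1)\xi_X(y)\|\le\eta$ for all $y$, and, for $u\in\mathfrak u$ and $y\in Y_u$, the operator $U_u(y)$ preserves $\dom T$ and $\|U_u(y)TU_u(y)^*-T\|\le\eta$.
\end{lem}
\begin{proof}
The coordinate projections $P_N$ form an approximate unit of $\bigoplus_{u\in\mathfrak u}C(Y_u,\K(\ell^2))$, and $(U_u)_u$ is a multiplier of this algebra. The usual construction of quasicentral approximate units gives finite convex combinations $R_j$ of the $P_N$, $N\ge j$, with $\|[R_j,U_u]\|\le2^{-j}\eta$. Using only large $N$, we also get $\|(1-R_j)\xi_w(y)\|\le2^{-j}\eta$ for $|w|\le j$ and all $y$. Put $T=1+\sum_{j\ge1}(1-R_j)$.
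\end{proof}

For $\hbar\in(0,1]$ define
\[
q(v)=\tfrac\hbar2\big(a(v)+a(v)^*\big),\qquad\hat\chi_w(y)=\big(1-|1-q(\xi_w(y))|\big)_+ .
\]
The positive contractions $\hat\chi_w(y)$ commute with each other and are strongly continuous in $y$. For a bounded continuous function $e$ on $\R^n\times Y\times[0,1]^S$ write $\hat e(t,y)=e(t,y,\hat\chi(y))$. By Lemma \ref{lem:field},
\begin{equation}\label{eq:cov}
\Fo(U_u(y))\,\hat\chi(u^*y)\,\Fo(U_u(y))^*=\hat\chi(y)^u,\qquad\hat\chi(y)^{uu^*}=\hat\chi(y)\qquad(y\in Y_u).
\end{equation}
With $\nu=(\nu_1,\dots,\nu_n)$, $\lambda\in[0,1]$ and $t\in\R^n$, put
\[
D_\lambda(t,y)=(1-\lambda+\lambda\hbar)Q_T-\lambda\cl(\xi_X(y))+\gamma\big(t-\lambda L\hat\nu(y)\big).
\]

Let $J=(-\delta,\delta)$. Since $D_0^2=Q_T^2+|t|^2$, for $f\in C_0(J)$ we have
\[
f(D_0(t,y))=p_0f(\gamma(t))=:\beta(f)(t).
\]
As $n$ is odd, $\beta:C_0(J)\to C_0(\R^n,\K)$ represents the Bott generator. It is therefore an injective $*$-homomorphism and a $KK$-equivalence.

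\begin{lem}\label{lem:inv}
The resolvent $(D_\lambda(t,y)+\ii)^{-1}$ belongs to $C_0([0,1]\times\R^n\times Y,\K)$. For $u\in\mathfrak u$, $y\in Y_u$ and all $\lambda,t,\hbar$,
\[
\big\|\Fo(U_u(y))(D_\lambda(t,u^*y)+\ii)^{-1}\Fo(U_u(y))^*-(D_\lambda(t,y)+\ii)^{-1}\big\|\le\sqrt2\,\varepsilon+\eta(2+nL+nL|u|).
\]
\end{lem}
\begin{proof}
Write $D=D_\lambda(t,y)=\tau Q_T+\gamma(t)+V$, where $\tau=1-\lambda+\lambda\hbar$. The operator $V$ is self-adjoint and strongly continuous, with $\|V\|\le1+nL$. Also $(\tau Q_T+\gamma(t))^2=\tau^2Q_T^2+|t|^2$. This gives the first claim, and the bound $\|\tau Q_T(D+\ii)^{-1}\|\le2+nL$.

The conjugate of $D_\lambda(t,u^*y)$ differs from $D$ by three terms. The first is $\tau Q_R$ with $\|R\|\le\eta$, which is controlled by \eqref{eq:rel} and the last bound. The second is $\lambda\cl(\xi_X(y)-\xi_u(y))$. Since $k_y(X,u)\ge(1-\varepsilon^2)m_y(u,u)$ on $Y$, its norm is at most $\sqrt2\,\varepsilon$. The third comes from $\hat\nu$, and has norm at most $nL\eta|u|$ by \eqref{eq:cov} and Lemma \ref{lem:nu}(1). Now apply the resolvent identity.
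\end{proof}

Let $\Omega$ be the compact set of all $(t,y,\chi)\in\R^n\times Y\times[0,1]^S$ with
\[
|\chi_w-k_y(X,w)_+|\le2\delta\quad(w\in S),\qquad|t_i-L\nu_i(y,\chi)|\le\delta\quad(1\le i\le n).
\]

\begin{lem}\label{lem:loc}
Let $f\in C_0(J)$, and let $e$ be bounded and continuous. As $\hbar\to0$ we have $\|[\hat e,f(D_1)]\|\to0$, uniformly in $(t,y)$. If $e$ vanishes on $\Omega$, then also $\|\hat ef(D_1)\|\to0$ uniformly.
\end{lem}
\begin{proof}
We may confine $t$ to a closed ball, as $f(D_1)=0$ for $|t|\ge2+nL$. Write $\xi=\xi_X(y)$ and $D_1=Q+M$, where $Q=\hbar Q_T-\cl(\xi)$ and $M=\gamma(t-L\hat\nu)$.

For $v\in\dom T$ and $z\in\R$, the Weyl relations give
\[
e^{-\ii zq(v)}Qe^{\ii zq(v)}=Q+\tfrac{\ii z\hbar^2}2\big(c(Tv)^*-c(Tv)\big).
\]
Hence Schwartz functions of $q(\xi_w(y))$ preserve $\dom Q$ and commute with $Q$ up to $O(\hbar^2)$. So do polynomials in such functions with coefficients continuous in $(t,y)$. These polynomials commute with $M$, and they approximate $\hat e$ uniformly in $(t,y,\hbar)$. This proves the first claim. Approximating each $\hat\nu_i$ in the same way, and using $Q\gamma_i=-\gamma_iQ$, we obtain uniformly
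\begin{equation}\label{eq:energy}
\|Q\psi\|^2+\sum_i\|(t_i-L\hat\nu_i)\psi\|^2\le\big(\|D_1\psi\|+o(1)\|\psi\|\big)^2 .
\end{equation}

Put $A_j=\hbar\tau_ja_j-\langle\xi,e_j\rangle$. Then $Q=\sum_j(A_jc_j^*+A_j^*c_j)$ and
\[
Q^2=\sum_jA_j^*A_j+\hbar^2\sum_j\tau_j^2c_j^*c_j .
\]
For $\|v\|\le1$ consider $A=\hbar a(v)-\langle T^{-1}\xi,v\rangle=\sum_j\tau_j^{-1}v_jA_j$. By the Cauchy--Schwarz inequality $\|A\psi\|\le\|Q\psi\|$. Moreover $\|A^*\psi\|^2=\|A\psi\|^2+\hbar^2\|v\|^2\|\psi\|^2$ and $\|T^{-1}\xi-\xi\|\le\eta$. Taking $v=\xi_w(y)$ gives
\[
\big\|\big(q(\xi_w(y))-k_y(X,w)\big)\psi\big\|\le\|Q\psi\|+(\hbar+\eta)\|\psi\|.
\]
The function $z\mapsto(1-|1-z|)_+$ is $1$-Lipschitz and equals $z_+$ for $z\le1$. Together with \eqref{eq:energy} and $\eta\le\delta$, this shows that for every contraction $f'\in C_0(J)$,
\begin{equation}\label{eq:two}
\|(\hat\chi_w-k_y(X,w)_+)f'(D_1)\|\le2\delta+o(1),\qquad\|(t_i-L\hat\nu_i)f'(D_1)\|\le\delta+o(1).
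\end{equation}

Suppose that the second claim fails along a sequence $(\hbar_j,t_j,y_j)$ with $\hbar_j\to0$. Along this sequence, $e'\mapsto\hat e'$ and $f'\mapsto f'(D_1)$ define commuting $*$-homomorphisms into $\ell^\infty(B(H))/c_0(B(H))$. Some character of the algebra they generate is nonzero on $\hat ef(D_1)$. It is given by a point $(t,y,\chi)$ with $e(t,y,\chi)\ne0$ and a point of $J$. Apply \eqref{eq:two} with $f'$ equal to $1$ at the latter point. We get $(t,y,\chi)\in\Omega$, a contradiction.
\end{proof}

\section{The Haagerup property and type I subalgebras}\label{S5}

In this section we prove Theorem \ref{A}. Let $B=C^*(\B)$, where $\B$ is separable and $C_0(X,\B)$ is of type I, and keep the data of Sections \ref{S3} and \ref{S4}. For a $C^*$-algebra $Z$ write $Z_\infty=\ell^\infty(Z)/c_0(Z)$.

\subsection{A representation of $B$}
Functions in $C_b(X)$ are multipliers of $B$. So each $R\in C(Y)$ gives a multiplier $\rho(R)=(R\circ\sigma_l)_l$ of $B_\infty$. By Lemma \ref{lem:sigma}(2), for $b\in C_c(u,\B)$,
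\begin{equation}\label{eq:rho}
\|\rho(R)b\|\le\|b\|\sup_{y\in Y_u}\|R(y)\|,\qquad b\,\rho(R)=\rho\big(R(u^*\,\cdot\,)\big)\,b .
\end{equation}
Thus the closed span $B_Y$ of $\rho(C(Y))B$ is a $C^*$-subalgebra of $B_\infty$. Tensoring with $\K$, we extend $\rho$ to a $*$-homomorphism $M(C(Y,\K))\to M(\K\otimes B_Y)$. The relations \eqref{eq:rho} persist, by strict continuity.

By the noncommutative Tietze theorem, $\Fo(U_u)$ extends from $Y_u$ to a contraction $\hat U_u\in M(C(Y,\K))$. Put
\[
\pi(b)=\rho(\hat U_u)\,b,\qquad b\in C_c(u,\B).
\]
By \eqref{eq:rho} and Lemma \ref{lem:field}, these maps respect products, adjoints and inclusions. They therefore define a $*$-homomorphism $\pi:B\to M(\K\otimes B_Y)$. Again by \eqref{eq:rho},
\begin{equation}\label{eq:comm}
\|[\rho(R),\pi(b)]\|\le\|b\|\sup_{y\in Y_u}\big\|\Fo(U_u(y))R(u^*y)\Fo(U_u(y))^*-R(y)\big\|.
\end{equation}

Let $Z=C_0([0,1]\times\R^n,\K)\otimes B$. For $f\in C_0(\R)$ put $\psi(f)=\rho(f(D))$, with $\lambda$ and $t$ as parameters. Then $\psi$ is a $*$-homomorphism and $\psi(f)\pi(B)\subseteq Z_\infty$. For $b\in C_c(u,\B)$, the element $\psi(f)\pi(b)$ is represented by the sections
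\begin{equation}\label{eq:F}
F_l^\lambda(t,g)=f\big(D_\lambda(t,\sigma_l(x))\big)\hat U_u(\sigma_l(x))\otimes b(g),\qquad x=r(g).
\end{equation}
Second quantisation fixes the vacuum. So for $f\in C_0(J)$ the value of $\psi(f)\pi(b)$ at $\lambda=0$ is $\beta(f)\otimes b$.

\subsection{The type I subalgebras}
Fix $l$. For a finite set $\cell\subseteq G^x$, let $\Pi^i_{x,\cell}$ be the joint spectral projection of $\hat\chi(\sigma_l(x))$ for the Borel set $\{\chi:\cell_i(x,\chi)=\cell\}$. For fixed $i$ and $x$, only finitely many of these projections are nonzero, and their sum is $1$.

A homogeneous section $F$ of $C_0(\R^n,\K)\otimes\B$ has values $F(t,g)\in\K\otimes B_g$. Call $F$ \emph{admissible} if $F(t,g)=0$ whenever $\max_it_i<1$, and if, whenever $t_i\ge1$,
\[
F(t,g)\Pi^i_{s(g),\emptyset}=0,\qquad F(t,g)\Pi^i_{s(g),\cell}=\Pi^i_{r(g),g\cell}F(t,g)\quad\text{for all }\cell .
\]
Products and adjoints of admissible sections are admissible. Let $P_l\subseteq C_0(\R^n,\K)\otimes B$ be their closed span.

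\begin{lem}\label{lem:P}
The $C^*$-algebra $P_l$ is of type I.
\end{lem}
\begin{proof}
Let $F$ be admissible with $F(t,g)\ne0$. Then there are $i$ and a nonempty $\cell$ such that $\Pi^i_{s(g),\cell}$ and $\Pi^i_{r(g),g\cell}$ are both nonzero. Hence $g\,w'[s(g)]=w[r(g)]$ for some $w,w'\in W$. So $F$ vanishes outside the finitely many bisections $ww'^*$, which we list as $u_1,\dots,u_N$.

Admissibility is preserved under multiplication by scalar functions of $g$. A partition of unity on the compact set where $\|F(\cdot,g)\|\ge\varepsilon'$ therefore approximates $F$, within $\varepsilon'$, by a sum of admissible sections supported in the $u_k$. Let $M_k$ and $A_0$ be the closures of the spaces of admissible sections supported in $u_k$ and in $X$, respectively. Then $A_0$ is a subalgebra of the type I algebra $C_0(\R^n,\K)\otimes C_0(X,\B)$, and Lemma \ref{lem:typeI} applies.
\end{proof}

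\begin{prop}\label{prop:near}
Let $f\in C_0(J)$ and $b\in C_c(u,\B)$, where $\eta(1+|u|)\le\alpha/4$. Then the sections \eqref{eq:F} satisfy
\[
\lim_{\hbar\to0}\ \limsup_{l\to\infty}\ \dist(F^1_l,P_l)=0 .
\]
\end{prop}
\begin{proof}
Let $\Omega_u$ be the compact set of all $(t,y,\chi)\in\Omega$ with $y\in Y_u$ and $\chi^{uu^*}=\chi$. At such a point $\chi_X\ge1-2\delta$, and $\max_it_i>L\alpha-\delta>1$ by Lemma \ref{lem:nu}(2). Also \eqref{eq:close} holds with $\chi'=\chi^u$.

By compactness we can choose finitely many open sets $N_\omega\subseteq\R^n\times Y\times[0,1]^S$ and $N'_\omega\subseteq[0,1]^S$, and continuous functions $e_\omega,e'_\omega$ with values in $[0,1]$ supported in them, as follows. First, $\sum_\omega e_\omega=1$ on $\Omega_u$. Second, for all $(t,y,\chi)\in N_\omega$ and $\chi'\in N'_\omega$, condition \eqref{eq:close} holds and
\[
\max_it_i>1,\qquad\chi_X>\tfrac9{10},\qquad\max_i|t_i-L\nu_i(y,\chi)|<\tfrac12,\qquad e'_\omega(\chi^u)=1 .
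\]
These choices do not depend on $\hbar$ or $l$. Put
\begin{align*}
K(t,y,y')&=\sum_\omega\hat e_\omega(t,y)\,f(D_1(t,y))\,\hat U_u(y)\,e'_\omega(\hat\chi(y')),\\
F'_l(t,g)&=K\big(t,\sigma_l(r(g)),\sigma_l(s(g))\big)\otimes b(g).
\end{align*}
Note that $K\in C_0(\R^n\times Y\times Y,\K)$.

We first check that $F'_l$ is admissible. It vanishes if $\max_it_i<1$. Suppose that $t_i\ge1$ and $g=u[x]$, and consider a nonzero summand of $F'_l(t,g)$. For every $\chi$ with $(t,\sigma_l(x),\chi)\in N_\omega$ we have $\nu_i(\sigma_l(x),\chi)>1/(2L)=\alpha/4$. By Lemma \ref{lem:nu}(3), $\cell_i(x,\chi)=g\,\cell_i(s(g),\chi')$ for all such $\chi$ and all $\chi'\in N'_\omega$. So both sides are equal to one fixed set $g\cell$. This set contains $x$, because $\chi_X>\theta_i$. The summand is thus supported on the left by $\Pi^i_{x,g\cell}$ and on the right by $\Pi^i_{s(g),\cell}$, with $\cell\neq\emptyset$. This proves admissibility.

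Next, Lemma \ref{lem:sigma}(2) and uniform continuity give
\[
\limsup_l\|F'_l-F^1_l\|\le\|b\|\sup_{t\in\R^n,\ y\in Y_u}\big\|K(t,y,u^*y)-f(D_1(t,y))\hat U_u(y)\big\|.
\]
For $y\in Y_u$, \eqref{eq:cov} shows that
\[
K(t,y,u^*y)=\sum_\omega\hat e_\omega\,f(D_1)\,e'_\omega(\hat\chi(y)^u)\,\hat U_u(y).
\]
By the first part of Lemma \ref{lem:loc} and the equality $\hat e_\omega\,e'_\omega(\hat\chi(y)^u)=\hat e_\omega$, this equals $\sum_\omega\hat e_\omega f(D_1)\hat U_u(y)+o(1)$ as $\hbar\to0$. On the closed set $\{y\in Y_u,\ \chi^{uu^*}=\chi\}$, the function $1-\sum e_\omega$ agrees with a bounded continuous function vanishing on $\Omega$, by the Tietze theorem. By \eqref{eq:cov} and the second part of Lemma \ref{lem:loc}, we conclude that $(1-\sum\hat e_\omega)f(D_1)\to0$ uniformly on $\R^n\times Y_u$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Put $B'=C_0(J)\otimes B$. Fix a sequence of tensors $f\otimes b$ with dense span in $B'$, where $b\in C_c(u,\B)$ and $u\in S_0$. For each $j\in\N$ we choose the data in the following order.

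Let $\mathfrak u$ consist of the bisections carrying the first $j$ tensors, and let $\varepsilon=1/j$. Choose $\varphi\ge1-\varepsilon^2$ on $\bigcup\mathfrak u$ by Definition \ref{def:H}. This fixes $d,n,\alpha$ and $L$. Choose $\eta\le\delta$ such that $\eta(1+|u|)\le\alpha/4$ and $\eta(2+nL+nL|u|)\le1/j$ for $u\in\mathfrak u$. Then choose $(\sigma_l)$ and $T$. Finally choose $\hbar$ so small that the upper limit in Proposition \ref{prop:near} is below $1/j$ for the first $j$ tensors. Denote the resulting objects by $\psi_j,\pi_j,\beta_j,Z_j$ and $P_{j,l}$.

By Lemma \ref{lem:inv} and \eqref{eq:comm}, $\|[\psi_j(f),\pi_j(b)]\|\to0$ for $f(z)=(z+\ii)^{-1}$ and for $b$ in a set with dense span. Hence this holds for all $f\in C_0(\R)$ and $b\in B$. So $f\otimes b\mapsto(\psi_j(f)\pi_j(b))_j$ defines a $*$-homomorphism
\[
B'\longrightarrow\prod_j(Z_j)_\infty\Big/\bigoplus_j(Z_j)_\infty .
\]
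Lift it on a countable dense $\mathbb Q[\ii]$-$*$-subalgebra containing our tensors. Choose $l=l(j)$ so large that, for the first $j$ elements and relations, all the relevant norms and distances are within $1/j$ of being bounded by their upper limits in $l$. With $P_j=P_{j,l(j)}$, we obtain a $*$-homomorphism $\Phi:B'\to\prod Z_j/\bigoplus Z_j$. Its value at $\lambda=0$ is $(\beta_j\otimes\id_B)_j$, and its value at $\lambda=1$ lies in $\prod P_j/\bigoplus P_j$.

It follows that $\Phi$ takes values in $\prod C_j/\bigoplus C_j$, where
\[
C_j=\{z\in Z_j:z(0)\in(\beta_j\otimes\id_B)(B'),\ z(1)\in P_j\}.
\]
Evaluation at $1$ maps $C_j$ onto $P_j$. Its kernel is the mapping cone of the $KK$-equivalence $\beta_j\otimes\id_B$. So $C_j$ is $E$-equivalent to $P_j$, and satisfies the $E$-UCT by Lemma \ref{lem:P}. Apply Proposition \ref{prop:dom} with $p_j(z)=(\beta_j\otimes\id_B)^{-1}(z(0))$. It shows that $B'$, and hence $B$, satisfies the $E$-UCT. If $B$ is nuclear, it satisfies the UCT.

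Finally, let $G$ be Hausdorff with Tu's Haagerup property. By Remark \ref{rem:H}, $C^*(\B)$ satisfies the $E$-UCT. It remains to show that $C^*(\B)$ and $C^*_r(\B)$ are $KK$-equivalent to the same nuclear algebra. For a separable $G$-algebra $D$, let $\B\otimes D$ be the Fell bundle with fibres $B_g\otimes_{\max}D_{s(g)}$ and with operations twisted by the action on $D$. The functors $D\mapsto C^*(\B\otimes D)$ and $D\mapsto C^*_r(\B\otimes D)$ preserve homotopies, split extensions and full corner embeddings. By the universal property of $KK^G$ (see \cite{PY} and \cite[Section 1]{BP}), they take $KK^G$-equivalences to $KK$-equivalences.

By Tu's theorem (\cite[Theorem 9.3]{Tu}, see also \cite{PY}), $C_0(X)$ is $KK^G$-equivalent to a nuclear $G\ltimes X'$-algebra $D$, for some proper $G$-space $X'$. The bundle $\B\otimes D$ can be viewed as a Fell bundle with nuclear unit algebra over the amenable groupoid $G\ltimes X'$. Its full and reduced algebras therefore coincide and are nuclear \cite{BM1}. \qed

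\section{Nuclear crossed products and the Universal Coefficient Theorem}\label{S6}

In this section we remove all assumptions on the dynamics other than nuclearity. The first lemma adapts the argument of \cite[Theorem 5.6.18]{BO}; for the untwisted case see \cite{BM2,BGHL}.

\begin{lem}\label{lem:nuc}
Let $\LL$ be a continuous Fell line bundle over $G$ with $C^*_r(\LL)$ nuclear. Then $G$ has the Borel Haagerup property and $C^*(\LL)=C^*_r(\LL)$.
\end{lem}
\begin{proof}
Let $K\subseteq G$ be compact and $\varepsilon>0$. Choose finitely many homogeneous contractions $f_i$ such that at each $g\in K$ some $|f_i(g)|$ equals $1$. A completely positive contraction from a matrix algebra to $C^*_r(\LL)$ has the form $y\mapsto z^*(y\otimes1)z$, for a finite column $z$ with $z^*z\le1$. By nuclearity there are therefore such a column $z$ and scalar contractive matrices $y_i$ with $\|z^*y_iz-f_i\|<\varepsilon$. We may take the entries of $z$ to be finite sums of homogeneous sections.

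The function $\zeta(h)=\|z(h^{-1})\|$ is Borel and vanishes outside finitely many bisections. It satisfies $\sum_{h\in G^x}\zeta(h)^2=(z^*z)(x)\le1$. Evaluation at an arrow is contractive on $C^*_r(\LL)$, so for $g\in K$,
\[
\varphi(g):=\sum_{h\in G^{s(g)}}\zeta(gh)\zeta(h)\ \ge\ \max_i|(z^*y_iz)(g)|\ >\ 1-\varepsilon .
\]
The function $\varphi+(1-\varphi)1_X$ is positive-definite and vanishes outside finitely many bisections. It is as required in Definition \ref{def:H}.

The functions $\zeta^2$ also show that $G$ is Borel amenable, hence amenable \cite{Ren2}. For amenable groupoids, Hausdorff or not, the full and reduced twisted algebras coincide; see \cite[Theorem 3.6]{Ren1} or \cite{BM1}.
\end{proof}

Now let $S$ be any countable inverse semigroup, which we may assume to be unital. An \emph{$S$-grading} of a $C^*$-algebra $B$ is a family of closed subspaces $B_t$ with dense span such that $B_tB_u\subseteq B_{tu}$, $B_t^*=B_{t^*}$, and $B_t\subseteq B_u$ for $t\le u$. Put $A=B_1$. Let $p_t\in A''$ be the central open projection of the ideal generated by the $B_e$ with $e\le t$ idempotent. Call the grading \emph{topological} if the maps $B_t\ni b\mapsto bp_t$ extend to a completely positive contraction $\mathbb E:B\to A''$. Full and reduced crossed products are topologically graded \cite{BEM}. So Theorem \ref{B} is contained in the next result.

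\begin{thm}\label{thm:graded}
A separable nuclear $C^*$-algebra $B$ with a topological $S$-grading such that $A=B_1$ is of type I satisfies the UCT.
\end{thm}
\begin{proof}
Consider the ideals $\mathcal I$ of $B$ which satisfy the UCT and are generated by $I=\mathcal I\cap A$. The UCT passes to countable inductive limits of nuclear algebras. So by separability and Zorn's lemma there is a maximal such $\mathcal I$. Suppose that $\mathcal I\ne B$.

Since $\mathcal I$ is the closed span of $BI$ and $\mathbb E$ is right $A$-linear, we have $\mathbb E(\mathcal I)\subseteq I''$. Thus $\dot B=B/\mathcal I$ is topologically graded by the images $\dot B_t$, with unit fibre $A/I\ne0$. Being of type I, $A/I$ has a nonzero commutative hereditary subalgebra $C=C_0(X)$.

The closed spans $C_t$ of $C\dot B_tC$ grade the hereditary subalgebra $\overline{C\dot BC}$. The pairs $(t,M)$, where $M$ is a closed $C$-subbimodule of $C_t$, form an inverse semigroup. The spaces $M$ form a saturated Fell bundle over it, with commutative unit fibre. By \cite[Section 3]{BE}, this bundle comes from a continuous Fell line bundle $\LL$ over the \'etale groupoid $G$ of germs, which has unit space $X$. Each $C_t$ is identified with $C_0(U_t,\LL)$ for an open bisection $U_t$. The countably many $U_t$ cover $G$, so $G$ is second countable.

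The inclusions of the $C_t$ integrate to a surjection $C^*(\LL)\to\overline{C\dot BC}$. By the definition of germs, $U_t\cap X$ is the union of the $U_e$ with $e\le t$ idempotent. Hence $\mathbb E$ acts on $C_t$ as restriction of sections to $X$. So the states $f\mapsto f(x)$, $x\in X$, factor through $\overline{C\dot BC}$. Their GNS representations are the regular representations, and we obtain canonical surjections
\[
C^*(\LL)\longrightarrow\overline{C\dot BC}\longrightarrow C^*_r(\LL).
\]
The middle algebra is nuclear, hence so is the last one. By Lemma \ref{lem:nuc} both maps are isomorphisms, and by Theorem \ref{A} these algebras satisfy the UCT.

By Morita invariance, the ideal of $\dot B$ generated by $C$ satisfies the UCT. So does its preimage in $B$, which is an extension of nuclear algebras satisfying the UCT. This preimage is generated by its intersection with $A$ and strictly contains $\mathcal I$, a contradiction.
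\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Reduced section algebras of separable Fell bundles over our groupoids are reduced crossed products by countable inverse semigroups \cite[Section 7]{KM}. This gives (1). It also gives (2), since there the full and reduced algebras coincide and are nuclear \cite{BM1}. For (3), a separable $C^*$-algebra with a noncommutative Cartan subalgebra $A$ is the reduced algebra of a Fell bundle with unit fibre $A$ over a countable inverse semigroup \cite{Exe}.
\end{proof}

\section{Failure of the UCT for non-Hausdorff groupoids}\label{S7}

In this section we prove Theorem \ref{D}. The groupoids are of the kind used by Higson, Lafforgue and Skandalis \cite{HLS}, and the use of Kazhdan-type projections against the UCT goes back to \cite{Ska}. The projective representations are inspired by \cite{ISW}, and the spectral gap argument for them is that of \cite{NPS}.

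Let $\F$ be a free group, and let $X$ be the one-point compactification of a countably infinite discrete set. Let $G_\F$ be the quotient of the group bundle $X\times\F$ which collapses every fibre except the one at $\infty$ to a point. This groupoid is \'etale and not Hausdorff. If $\F$ has finite rank, the functions equal to $1$ on $X$ and to $e^{-\varepsilon|\gamma|}$ at $(\infty,\gamma)$ are positive-definite \cite{Haa}. So $G_\F$ has the Borel Haagerup property.

\begin{lem}\label{lem:rank}
Let $B$ and $D$ be separable $C^*$-algebras with finite-dimensional representations $\pi_n$ and $\pi'_m$, both indexed by the same infinite set. Suppose that a projection $p\in B\otimes_{\min}D$ satisfies $\operatorname{rank}(\pi_n\otimes\pi'_m)(p)=\delta_{nm}$. Then $B$ fails the UCT. If there is such a projection in $B\otimes_{\max}D$, then $B$ fails the $E$-UCT.
\end{lem}
\begin{proof}
$KK$-equivalences can be tensored minimally with $D$, and $E$-equivalences maximally. So otherwise the K\"unneth formula holds for the tensor product in question. A nonzero multiple of $[p]$ is then a finite sum of products from $K_0(B)\otimes K_0(D)$ and $K_1(B)\otimes K_1(D)$. Products of the second kind vanish under $\pi_n\otimes\pi'_m$. Hence the infinite matrix $(\delta_{nm})$ has finite rank, which is absurd.
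\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\F\subseteq SL_2(\Z)$ be free of finite index, and put $\Gamma=\Z^2\rtimes\F$. For odd $n\ge3$, the algebra $M_n$ is generated by unitaries $W_n(v)$, depending on $v\in\Z^2$ modulo $n$, with
\[
W_n(v)W_n(v')=e^{2\pi\ii\det(v,v')/n}\,W_n(v+v').
\]
The group $\F$ acts on $M_n$ by $W_n(v)\mapsto W_n(\gamma v)$. As $\F$ is free, this action is implemented by a unitary representation $V_n$. Then $u_n(v,\gamma)=W_n(v)V_n(\gamma)$ is a projective representation of $\Gamma$, whose cocycle tends to $1$ pointwise as $n\to\infty$.

Let $\mathcal E\subseteq C^*(\Gamma)\oplus\prod M_n$ be generated by $\bigoplus M_n$ and the unitaries $\tilde u(g)=(g,(u_n(g))_n)$. It is an extension of $C^*(\Gamma)$ by $\bigoplus M_n$. For $\gamma\in\F$, take the closed span of $\bigoplus M_n$ and the $\tilde u(v,\gamma)$, $v\in\Z^2$. These spaces are the sections over the bisections $X\times\{\gamma\}$ of a saturated Fell bundle $\B$ over $G_\F$. Its fibres are $M_n$ at $n$ and $C^*(\Z^2)\gamma$ at $(\infty,\gamma)$. Its unit algebra is an extension of $C(\mathbb T^2)$ by $\bigoplus M_n$, so it is of type I.

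The bundle is continuous. Indeed, the map from $C(\mathbb T^2)$ to any ultraproduct of the $M_n$ is injective, because its kernel is invariant under all translations of $\mathbb T^2$: these are implemented by sequences $(W_n(v_n))_n$. The quotient $C^*(\B)/\bigoplus M_n$ is generated by a unitary representation of $\Gamma$, so the canonical surjection $C^*(\B)\to\mathcal E$ is an isomorphism. The coordinate representations $\pi_n$ are regular representations, and so factor through $C^*_r(\B)$.

The pair $(\Gamma,\Z^2)$ has relative property (T) \cite{Bur}, and $\Z^2$ is normal. So there are a finite set $\Sigma\subseteq\Gamma$ and $c>0$ such that, in any unitary representation, every vector $\psi$ is within $c\max_{g\in\Sigma}\|g\psi-\psi\|$ of a $\Z^2$-fixed vector. Let $D\subseteq\prod M_m$ be generated by the unitaries $\bar u(g)=(\bar u_m(g))_m$, and put
\[
\Delta=\sum_{g\in\Sigma}|1-\tilde u(g)\otimes\bar u(g)|^2\in\mathcal E\otimes_{\min}D .
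\]
A faithful representation of this tensor product is the direct sum of those given by the projective representations $\varrho=\varpi\otimes\bar u_m$, where $\varpi$ is either the universal representation of $\Gamma$ or some $u_n$.

Suppose that $\varpi\ne u_m$. Then the two generators of $\Z^2$ commute under $\varrho$ only up to a scalar different from $1$, so they have no common eigenvector. Assume that a unit vector is moved by at most $1/(10c)$ by each $\varrho(g)$, $g\in\Sigma$. Apply relative property (T) to the conjugation representation on Hilbert--Schmidt operators. It shows that the projection onto this vector is within $1/5$ of a self-adjoint compact operator commuting with $\varrho(\Z^2)$. The largest eigenvalue of that operator is simple, which gives a common eigenvector. This contradiction shows that $\varrho(\Delta)\ge(10c)^{-2}$.

If $\varpi=u_m$, then $\varrho$ is the conjugation representation of $\Gamma$ on $M_m$. Its $\Z^2$-fixed vectors are the scalars, and these are $\Gamma$-fixed. So $\varrho(\Delta)$ has a one-dimensional kernel and is at least $c^{-2}$ on the complement.

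Thus $0$ is isolated in the spectrum of $\Delta$. The corresponding spectral projection has rank $\delta_{nm}$ in $u_n\otimes\bar u_m$, and so does its image in $C^*_r(\B)\otimes_{\min}D$. By Lemma \ref{lem:rank}, neither $C^*(\B)$ nor $C^*_r(\B)$ satisfies the UCT.

For the second example, let $\F$ be a free group of finite rank mapping onto $SL_3(\Z)$. Let $\pi_n$ be pairwise inequivalent finite-dimensional irreducible representations of $SL_3(\Z)$. Let $\B'$ be the bundle over $G_\F$ with fibres $B(H_{\pi_n})$ at $n$ and $\C\gamma$ at $(\infty,\gamma)$, in which $\pi_n(\gamma)\to\gamma$. Then $C^*_r(\B')\subseteq C^*_r(\F)\oplus\prod B(H_{\pi_n})$ is generated by $\bigoplus B(H_{\pi_n})$ and the unitaries $(\lambda_\gamma,(\pi_n(\gamma))_n)$. It contains $(\lambda_\gamma-1,0)$ for every $\gamma$ in the kernel of $\F\to SL_3(\Z)$. Since $C^*_r(\F)$ is simple, $C^*_r(\B')=C^*_r(\F)\oplus D'$, where $D'$ contains the unitary representation $\bigoplus\pi_n$ of $SL_3(\Z)$. The Kazhdan projection of the diagonal representation in $D'\otimes_{\max}\overline{D'}$ has rank $\delta_{nm}$ in $\pi_n\otimes\bar\pi_m$. By Lemma \ref{lem:rank}, $C^*_r(\B')$ fails the $E$-UCT.
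\end{proof}

\begin{rem}
Two questions are not settled here. First, the examples above have matrix fibres. We do not know whether a non-nuclear $C^*(\LL)$ can fail the UCT when $\LL$ is a line bundle over a groupoid with the Borel Haagerup property.

Second, we do not treat essential crossed products \cite{KM} when they differ from the reduced ones. The essential analogue of Theorem \ref{B} would give the UCT for every separable unital nuclear quasidiagonal algebra $D$. To see this, embed $D$ unitally in $\prod M_{k_n}/\bigoplus M_{k_n}$, lift a generating sequence of unitaries, and construct a bundle over $G_{\F_\infty}$ as for $\B'$. Its essential algebra is an extension of $D$ by $\bigoplus M_{k_n}$.
\end{rem}

\end{document}
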